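\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=72pt]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{\sffamily Theorem}[section]
\newtheorem{corollary}[theorem]{\sffamily Corollary}
\newtheorem{lemma}[theorem]{\sffamily Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sffamily Definition}
\newtheorem{assumption}[theorem]{\sffamily Assumption}
\newtheorem{remark}[theorem]{\sffamily Remark}
\newtheorem{example}[theorem]{\sffamily Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\rd}{\mathrm{d}}
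\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\newcommand{\dLP}{d_{\mathrm{LP}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\BL}[1]{\lVert #1\rVert_{\mathrm{BL}}}
\newcommand{\defeq}{\coloneqq}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\argmin}{arg\,min}
\DeclareMathOperator{\Real}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{From convergence of posteriors to convergence of Onsager--Machlup functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{With sharp rates for maximum a posteriori estimation\\ in Bayesian inverse problems}

\begin{document}
\maketitle

\noindent\textbf{\textsf{Abstract.}}
An inverse problem has a Bayesian solution, the posterior measure, and a variational solution, the MAP estimator, which minimises the Onsager--Machlup functional of that measure.
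In infinite dimensions this functional is finite only on a null set, and the stability of the two solutions has been treated as two separate questions.
We show that the first solution controls the second when the log-likelihoods are uniformly regular, and we find the sharp rates.
For Gaussian priors and locally Lipschitz log-likelihoods, weak convergence of posteriors implies $\Gamma$-convergence and equicoercivity of their Onsager--Machlup functionals, at a rate that is typically logarithmic.
For analytic log-likelihoods, such as those of elliptic inverse problems, the MAP estimator is a H\"older continuous function of the posterior.
For a Gaussian prior with covariance eigenvalues of order $k^{-1-2b}$ and a non-degenerate MAP estimator, the critical H\"older exponent is $4b/(4b+1)$ for the total variation distance and $2b/(3b+1)$ for the bounded Lipschitz distance.
The first bound also holds for Besov priors, and the second allows the Gaussian prior itself to be perturbed.

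\smallskip\noindent\textbf{\textsf{Keywords.}}
Bayesian inverse problems $\bullet$ $\Gamma$-convergence $\bullet$ maximum a posteriori estimation $\bullet$ Onsager--Machlup functional $\bullet$ parametric holomorphy $\bullet$ small ball probabilities

\smallskip\noindent\textbf{\textsf{2020 Mathematics Subject Classification.}}
62F15 $\bullet$ 49J45 $\bullet$ 49K40 $\bullet$ 60B11 $\bullet$ 46G20

\section{Introduction}

A statistical inverse problem on a function space $X$ can be solved in two ways.
Given a prior $\mu_0$ and a negative log-likelihood, or \emph{potential}, $\Phi$, the Bayesian solution is the posterior $\mu(\rd u)\propto e^{-\Phi(u)}\mu_0(\rd u)$.
The variational solution is a minimiser of $I=\Phi+J$, where $J$ is the Onsager--Machlup (OM) functional of $\mu_0$.
Such a minimiser is a mode of $\mu$, i.e.\ a maximum a posteriori (MAP) estimator.

\citet{AKLS1} pose the problem of relating the convergence of these two solutions.
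They prove that MAP estimators converge if the OM functionals are equicoercive and $\Gamma$-convergent, and they derive these properties from separate hypotheses on the priors and the potentials.
They also show by examples that nearby posteriors can have distant modes, and conclude that the two kinds of stability are in general independent.
They leave open the question of rates.

Often, however, the posterior is the only thing that an approximation is known to get right.
This is the case for a surrogate likelihood that is accurate on average over the prior, and for a measure fitted to the posterior by variational inference.
Can the MAP estimator of such an approximation be trusted?
In infinite dimensions there is a specific reason for doubt: $I$ is finite only on a set of $\mu$-measure zero, whose elements are much smoother than samples of $\mu$.
This has visible effects even for very regular potentials.

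\begin{example}\label{ex:intro}
Let $\mu=\mu_0=\bigotimes_{k\in\N}\Normal(0,k^{-2})$ on $X=\ell^2$, with mode $0$, and reweight it by the potentials
\[
\Phi^{(n)}(u)\defeq 1+\sin(u_1)\sin(q_n(u)),\qquad q_n(u)\defeq\sum_{k>n}(u_k^2-k^{-2}).
\]
These are entire functions, with bounds that do not depend on $n$.
At a typical sample, $q_n$ is of order $n^{-3/2}$, so the posterior moves by $O(n^{-3/2})$ in total variation.
On a sublevel set of $J$, by contrast, $q_n\approx-1/n$, and the MAP estimator moves by at least a multiple of $1/n$ (Theorem~\ref{thm:sharp}).
Thus the MAP estimator can be no better than $\frac23$-H\"older continuous as a function of the posterior.
\end{example}

Our main result is that, for analytic potentials, this example is essentially the worst case.
More fully, we prove the following.
\begin{enumerate}
\item For Gaussian priors with bounded second moments on any separable Banach space, and for potentials that are uniformly Lipschitz on bounded sets, weak convergence of the posteriors implies equicoercivity and $\Gamma$-convergence of the OM functionals, with an explicit rate (Theorem~\ref{thm:Lip}).
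\item For Gaussian and Besov priors and uniformly analytic potentials, the OM functional depends H\"older continuously on the posterior in total variation (Theorem~\ref{thm:TV}).
For Gaussian priors this gives an algebraic rate for MAP estimators with no assumption of convexity, uniqueness or non-degeneracy (Corollary~\ref{cor:always}).
\item A non-degenerate MAP estimator remains H\"older stable when the two posteriors come from different Gaussian priors and are close only in a weak metric (Theorem~\ref{thm:weak}).
\item The rates are sharp (Theorem~\ref{thm:sharp}).
\end{enumerate}
For a Gaussian prior on a Hilbert space, with covariance eigenvalues of order $k^{-1-2b}$, a posterior error $\varepsilon$ causes the following worst-case error in a non-degenerate MAP estimator.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|cc}
 & total variation distance & bounded Lipschitz distance\\\hline
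Lipschitz potentials & $(\log 1/\varepsilon)^{-b/2}$ & $(\log 1/\varepsilon)^{-b/2}$\\
analytic potentials & $\varepsilon^{\frac{4b}{4b+1}+o(1)}$ & $\varepsilon^{\frac{2b}{3b+1}+o(1)}$
\end{tabular}
\end{center}
For Brownian motion in $L^2$ the two exponents are $\frac23$ and $\frac25$.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:notation} fixes the setting.
Section~\ref{sec:Lip} treats Lipschitz potentials.
Section~\ref{sec:interp} proves the main tool, an inequality that bounds an analytic function on the domain of $J$ in terms of its averages under the prior.
Section~\ref{sec:MAP} applies it to Bayesian inverse problems (BIPs) and proves sharpness.
Section~\ref{sec:closing} lists what remains open, and two supporting results are deferred to Appendix~\ref{sec:technical}.

\section{Overview of related work}\label{sec:related}

The stability of posteriors under changes of the data, the likelihood and the prior is well understood \citep{Stuart2010,Sprungk2020}.
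In particular, a surrogate potential need only be accurate in an integral sense with respect to the prior \citep{StuartTeckentrup2018,LieSullivanTeckentrup2018}.
Hypotheses of this kind do not directly involve the values of the potential on the domain of $J$.

Small ball modes were identified with minimisers of $I$ for Gaussian priors by \citet{DLSV2013} and, in general Banach spaces, by \citet{Lambley2023}.
Weak modes are due to \citet{HelinBurger2015}, and Besov priors were treated by \citet{ABDH2018} and \citet{AKLS2}.
Later work has classified the possible notions of mode \citep{KLS2023} and studied measures on spheres \citep{LST2026}.
These papers concern mainly a single measure.
The closest predecessor of ours is the convergence theory of \citet{AKLS1,AKLS2}; for Gaussian priors, Corollary~\ref{cor:Gamma} shows that its hypotheses follow from convergence of the posteriors.
Some restriction on the priors is needed here, since \citet{LassasSiltanen2004} found discretised total variation priors whose posteriors and MAP estimators have unrelated limits.

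The distance between functionals in Theorem~\ref{thm:Lip} is essentially that of \citet{AttouchWets1991}, and passing from such a distance to minimisers through a growth condition is standard.
We obtain a growth condition from the inequality of \citet{Lojasiewicz1959}, by the finite-dimensional reduction familiar from \citet{Simon1983}.
For random data there are complementary results on the uniqueness of minimisers \citep{Cox2020} and on the size of the set of near-minimisers \citep{Ota2026}.
Logarithmic rates caused by small ball probabilities are well known in functional data analysis \citep{FerratyVieu2006}, where modes of random curves were studied by \citet{GasserHallPresnell1998}.

Analyticity in infinitely many parameters underlies sparse polynomial approximation \citep{CohenDeVoreSchwab2011,BCDM2017} and was brought to BIPs by \citet{SchwabStuart2012}.
Our decay condition \eqref{eq:decay} is of the type used by \citet{BCDM2017}.
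That literature derives approximation rates from the summability of polynomial coefficients.
We are not aware that it contains the pointwise inequalities of Theorem~\ref{thm:interp} or their exponents.
Our proof combines Hadamard's three-lines theorem with the classical positivity argument, going back to Carath\'eodory, that lies behind the inequality of \citet{Bohr1914}.

\section{Preliminaries and notation}\label{sec:notation}

\subsection{General notation}

Throughout, $X$ is a real separable Banach space and $B_r(x)$ is an open ball.
The letters $C$ and $c$ denote positive constants that may change from line to line.
We put $\BL{\varphi}\defeq\sup\abs{\varphi}+\Lip(\varphi)$, which is a submultiplicative norm, and
\[
\dTV(\mu,\mu')\defeq\sup_A\abs{\mu(A)-\mu'(A)},\qquad
\dBL(\mu,\mu')\defeq\sup_{\BL{\varphi}\leq1}\Bigl|\int\varphi\ud(\mu-\mu')\Bigr|.
\]
The L\'evy--Prokhorov distance is denoted by $\dLP$.
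Both $\dBL$ and $\dLP$ metrise weak convergence, and $\dBL\leq2\dLP\leq2\dTV$ and $\dLP\leq2\dBL^{1/2}$ \citep[Chapter~11]{Dudley2002}.
Upper bounds in terms of $\dTV$ and $\dBL$ imply the same bounds in terms of the Hellinger and Wasserstein distances respectively.

\subsection{Priors and their Onsager--Machlup functionals}

We use standard facts on Gaussian measures from \citet{Bogachev1998}.
Let $\Normal(m,\Cov)$ be a possibly degenerate Gaussian measure, with covariance $\Cov\colon X^*\to X$ and Cameron--Martin space $(E,\abs{\cdot}_E)$.
Its OM functional is $J(u)=\frac12\abs{u-m}_E^2$ on $m+E$ and $+\infty$ elsewhere.
The sublevel sets of $J$ are compact, and $\Cov$ is a compact operator.
We write $\cG_S$ for the set of Gaussian measures with $\int\norm{u}^2\leq S^2$.
For these, $\norm{m}\leq S$ and $\norm{\cdot}\leq S\abs{\cdot}_E$.

For the algebraic rates we need a prior with algebraic decay.

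\begin{assumption}\label{ass:prior}
Let $p\in[1,2]$, let $\rho(x)\propto\exp(-\abs{x}^p/p)$ be a probability density on $\R$, and let $P$ be the corresponding product measure on $\R^{\N}$.
Let $m,\psi_1,\psi_2,\ldots\in X$ and $b>0$ be such that
\begin{equation}\label{eq:decay}
\sup\Bigl\{\Bigl\lVert\sum_{k\leq K}v_k\psi_k\Bigr\rVert\;\Big|\;K\in\N,\ \abs{v_k}\leq k^{a}\Bigr\}<\infty\qquad\text{for all }a<b.
\end{equation}
Put $U(v)\defeq m+\sum_kv_k\psi_k$ and suppose that $U$ is injective on $\ell^2$.
The prior $\mu_0$ is the image of $P$ under $U$.
\end{assumption}

Applying \eqref{eq:decay} with an exponent between $a$ and $b$ shows that
\begin{equation}\label{eq:tail}
\sup\Bigl\{\Bigl\lVert\sum_{k>n}v_k\psi_k\Bigr\rVert\;\Big|\;\abs{v_k}\leq k^a\Bigr\}\xrightarrow[n\to\infty]{}0\qquad\text{for all }a<b.
\end{equation}
So $U(v)$ is defined for all bounded $v$ and for $P$-almost all $v$.
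We put $J(U(v))\defeq\frac1p\sum_k\abs{v_k}^p$ for $v\in\ell^p$, and $J\defeq+\infty$ elsewhere.
By \eqref{eq:tail}, $J$ has compact sublevel sets.
We also put $\abs{\sum_kv_k\psi_k}_E\defeq\norm{v}_{\ell^2}$.
For $p=2$ this agrees with the Gaussian notation.

\begin{example}\label{ex:priors}
\begin{enumerate}[label=(\alph*)]
\item Let $p=2$, let $X$ be a Hilbert space with orthonormal basis $(e_k)$, and let $\psi_k=\sigma_ke_k$ with $c\,k^{-1/2-b}\leq\sigma_k\leq Ck^{-1/2-b}$.
We call this \textbf{the Hilbert case}.
\item Let $X=C([0,1]^d)$ and let $(\psi_k)$ be a continuous, compactly supported wavelet basis, scaled to have amplitude $2^{-js}$ at level $j$.
Then \eqref{eq:decay} holds with $b=s/d$.
\item The Besov-1 priors of \citet[Section~5.2]{AKLS1} have $p=1$ and $\norm{\psi_k}=k^{-1-\eta}$, so \eqref{eq:decay} holds with $b=\eta$.
\end{enumerate}
\end{example}

\subsection{Potentials and MAP estimators}

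\begin{definition}
Fix $w>0$ and a non-decreasing function $M\colon[0,\infty)\to(0,\infty)$.
\begin{enumerate}[label=(\alph*)]
\item $\cL$ is the set of $\Phi\colon X\to[0,\infty)$ whose supremum and Lipschitz constant on $\{\norm{u}\leq R\}$ are at most $M(R)$, for every $R$.
\item $\cH$ is the set of holomorphic functions $f$ on the tube $\{x+\ri y\mid x,y\in X,\ \norm{y}<w\}$ in the complexification of $X$ that satisfy $\abs{f(x+\ri y)}\leq M(\norm{x})$.
\item $\cA$ is the set of $\Phi\in\cH$ that are real and non-negative on $X$.
\end{enumerate}
\end{definition}

By Cauchy's estimates, the derivatives of each order of functions in $\cH$ are uniformly bounded on bounded subsets of $X$.
In particular, $\cA$ is contained in a class $\cL$ with a larger $M$.

\begin{example}
Quadratic misfits of bounded linear forward maps belong to a class $\cA$.
So do those of the problem $-\nabla\cdot(e^u\nabla\pi)=g$ on a bounded domain $D$, with $\pi\in H^1_0(D)$, $X=C(\overline D)$ and finitely many bounded linear observations of $\pi$.
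Indeed, for $w<\frac{3}{2}$, the real part of $e^{x+\ri y}$ is at least $e^{-\norm{x}}\cos w$, and the Lax--Milgram lemma gives the extension and its bound.
The same $w$ and $M$ serve for all Galerkin approximations and all data in a bounded set.
\end{example}

Given a prior $\mu_0$ and a potential $\Phi\in\cL$, we write
\[
Z\defeq\int e^{-\Phi}\ud\mu_0,\qquad\mu\defeq Z^{-1}e^{-\Phi}\mu_0,\qquad I\defeq\Phi+J,\qquad\bar I\defeq I-\min I.
\]
A \textbf{MAP estimator} is a minimiser $\hat u$ of $I$.
Minimisers exist and satisfy
\begin{equation}\label{eq:apriori}
J(\hat u)\leq\min I\leq\Phi(m)\leq M(\norm{m}).
\end{equation}
They are exactly the global weak modes of $\mu$ for Gaussian priors and for Besov priors on the usual sequence spaces; see \citet[Proposition~4.1 and Theorem~6.1]{AKLS1}, \citet{AKLS2} and Lemma~\ref{lem:balls}.
For non-degenerate centred Gaussian priors they are also the strong modes \citep[Theorem~1.1]{Lambley2023}.

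We compare a fixed BIP with a second one, whose objects carry a prime: $\mu_0'$, $\Phi'$, $\mu'$, $I'$, $\hat u'$, and so on.
Constants may depend on the fixed BIP and on $w$, $M$ and $S$, but not otherwise on the second BIP.

\begin{definition}
The functional $I$ has \textbf{growth of order $\lambda\geq2$} if, for every $R>0$, there is $c>0$ such that
\[
\bar I(u)\geq c\,\dist_E(u,\argmin I)^{\lambda}\qquad\text{whenever }J(u)\leq R.
\]
A MAP estimator is \textbf{non-degenerate} if it is unique and $I$ has growth of order $2$.
\end{definition}

\begin{remark}
If $\Phi$ is convex and $p>1$, then the MAP estimator is non-degenerate, because $J$ is strongly convex with respect to $\abs{\cdot}_E$ on its sublevel sets.
For $p=1$ the same is true for quadratic misfits of injective linear maps \citep{BrediesLorenz2008}.
For $p=2$ and $\Phi\in\cA$, growth of some order always holds (Lemma~\ref{lem:Loj}).
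\end{remark}

\section{Weak convergence of posteriors and \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:Lip}

For a Gaussian prior, the masses of balls of one fixed radius $r$ already determine the OM functional up to an error of order $r$.
Weak metrics can detect these masses, provided that the error is small compared with
\[
\beta(r)\defeq\mu_0(B_r(m)).
\]

\begin{theorem}[Lipschitz potentials]\label{thm:Lip}
Let $\mu_0$ be a Gaussian measure on $X$ that is not a point mass, let $\Phi\in\cL$, and let $S,R>0$.
There are $C,r_0>0$ with the following property.
If $0<r<r_0$, $\mu_0'\in\cG_S$, $\Phi'\in\cL$ and
\[
\dLP(\mu,\mu')<r\beta(r),
\]
then
\begin{equation}\label{eq:epi}
\inf_{B_{2r}(x)}\bar I'\leq\bar I(x)+Cr\ \text{ if }\bar I(x)\leq R,
\qquad
\inf_{B_{2r}(x)}\bar I\leq\bar I'(x)+Cr\ \text{ if }\bar I'(x)\leq R.
\end{equation}
If, moreover, $I$ has growth of order $\lambda$, then $\dist_X(\hat u',\argmin I)\leq Cr^{1/\lambda}$ for every MAP estimator $\hat u'$ of $\mu'$.
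\end{theorem}

\begin{proof}
Put $\varepsilon\defeq r\beta(r)$.
We first find a radius at which $\beta$ varies slowly.
Some element of $X^*$ has a bounded density under $\mu_0$, so $\beta(2r)\leq C_0r$.
For small $r$, the interval $[r,2r]$ contains at least $1/(4\beta(r))$ consecutive intervals of length $2\varepsilon$.
One of them, $[s,s+2\varepsilon]$, satisfies
\begin{equation}\label{eq:pigeon}
\log\frac{\beta(s+2\varepsilon)}{\beta(s)}\leq4\beta(r)\log\frac{C_0r}{\beta(r)}\leq4C_0r.
\end{equation}

By \eqref{eq:apriori}, the sets $\{\bar I\leq R\}$ and $\{\bar I'\leq R\}$ lie in a fixed ball.
Let $x$ belong to this ball, and write $\bar I_r(x)\defeq\inf_{B_{2r}(x)}\bar I$ and $\alpha\defeq Z^{-1}e^{-\min I}$.
The potential varies by at most $Cr$ on $B_{2r}(x)$, so Lemma~\ref{lem:balls} gives
\[
e^{-\bar I(x)-Cr}\,\alpha\beta(t)\leq\mu(B_t(x))\leq e^{-\bar I_r(x)+Cr}\,\alpha\beta(t)\qquad\text{for }0<t\leq2r.
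\]
The same holds for the primed objects, with the same $C$.
By the definition of $\dLP$,
\[
\mu(B_s(x))\leq\mu'(B_{s+\varepsilon}(x))+\varepsilon,\qquad
\mu'(B_{s+\varepsilon}(x))\leq\mu(B_{s+2\varepsilon}(x))+\varepsilon.
\]
Divide both inequalities by $\alpha\beta(s)$, which is at least $\alpha\varepsilon/r$, and put $Q\defeq\alpha'\beta'(s+\varepsilon)/(\alpha\beta(s))$.
Using \eqref{eq:pigeon}, we obtain
\[
e^{-\bar I(x)}\leq e^{Cr}Q\,e^{-\bar I'_r(x)}+Cr,\qquad
Q\,e^{-\bar I'(x)}\leq e^{Cr}e^{-\bar I_r(x)}+Cr.
\]
Taking $x=\hat u$ in the first inequality and $x=\hat u'$ in the second shows that $\abs{Q-1}\leq Cr$.
Hence
\[
e^{-\bar I(x)}\leq e^{-\bar I'_r(x)}+Cr,\qquad e^{-\bar I'(x)}\leq e^{-\bar I_r(x)}+Cr,
\]
and \eqref{eq:epi} follows on taking logarithms.
Finally, \eqref{eq:epi} at $x=\hat u'$ yields $u\in B_{2r}(\hat u')$ with $\bar I(u)\leq2Cr$, to which we apply the growth condition.
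\end{proof}

Recall that $F_n$ \emph{$\Gamma$-converges} to $F$ if, for every $x$, we have $\liminf F_n(x_n)\geq F(x)$ for all sequences $x_n\to x$, and $F_n(x_n)\to F(x)$ for at least one of them.
The sequence is \emph{equicoercive} if $\bigcup_n\{F_n\leq R\}$ is relatively compact for every $R$.

\begin{corollary}[Bayesian and variational convergence]\label{cor:Gamma}
Let $\mu_0$ and $\Phi$ be as in Theorem~\ref{thm:Lip}, and let $\mu_0^{(n)}\in\cG_S$ and $\Phi^{(n)}\in\cL$ for $n\in\N$.
\begin{enumerate}[label=(\alph*)]
\item If $\mu^{(n)}\to\mu$ weakly, then $(\bar I^{(n)})$ is equicoercive and $\Gamma$-converges to $\bar I$.
Hence every sequence of MAP estimators of the $\mu^{(n)}$ is relatively compact, and its cluster points are MAP estimators of $\mu$.
\item Conversely, if $\mu_0^{(n)}\to\mu_0$ weakly and $\bar I^{(n)}$ $\Gamma$-converges to $\bar I$, then $\mu^{(n)}\to\mu$ weakly.
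\end{enumerate}
\end{corollary}

\begin{proof}
(a) For large $n$, \eqref{eq:epi} holds with radii $r_n\to0$.
Its second half and the lower semicontinuity of $\bar I$ give the $\liminf$ inequality, and its first half gives recovery sequences.
Each set $\{\bar I^{(n)}\leq R\}$ is compact and, for large $n$, lies within $2r_n$ of the compact set $\{\bar I\leq R+1\}$.
So their union is totally bounded.
The last claim is the fundamental theorem of $\Gamma$-convergence.

(b) By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $\Phi^{(n)}$ converges, uniformly on compact sets, to some $\tilde\Phi\in\cL$.
The priors are tight, so along it $\mu^{(n)}$ converges weakly to $\tilde\mu\propto e^{-\tilde\Phi}\mu_0$.
By (a) and the uniqueness of $\Gamma$-limits, $\tilde\Phi-\Phi$ is constant on $m+E$, which is dense in the support of $\mu_0$.
Hence $\tilde\mu=\mu$.
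\end{proof}

\begin{remark}
This explains the examples of \citet[Example~1.1]{AKLS1} in which nearby measures have distant modes.
In their part (b) the limiting measure has two modes, and the modes do converge to that set.
In their part (c) the Lipschitz constants of the potentials are unbounded.
\end{remark}

\section{Pointwise bounds for analytic functions that are small on average}\label{sec:interp}

For analytic potentials it is wasteful to look only at a small ball around the point of interest.
The next theorem uses the bulk of the prior instead.
Write
\[
[f]_R\defeq\sup\Bigl\{\Bigl|\int\varphi f\ud\mu_0\Bigr|\;\Big|\;\BL{\varphi}\leq1,\ \varphi=0\text{ outside }B_R(0)\Bigr\}.
\]

\begin{theorem}[From averages to point values]\label{thm:interp}
Let Assumption~\ref{ass:prior} hold and let $T\geq1$.
\begin{enumerate}[label=(\alph*)]
\item For every $0<\theta<\frac{4b}{4b+1}$ there are $R,C>0$ such that, for all $f\in\cH$, $\norm{h}_{\ell^2}\leq T$ and $\norm{d}_{\ell^2}\leq1$,
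\[
\abs{f(U(h))}+\abs{\partial_d(f\circ U)(h)}\leq C\Bigl(\int_{B_R(0)}\abs{f}\ud\mu_0\Bigr)^{\theta}.
\]
\item In the Hilbert case, for every $0<\theta<\frac{2b}{3b+1}$ there are $R,C>0$ such that, for all $f\in\cH$, $\norm{(h_k/\sigma_k)}_{\ell^2}\leq T$ and $\norm{(d_k/\sigma_k)}_{\ell^2}\leq1$,
\[
\abs{f(U(h))}+\abs{\partial_d(f\circ U)(h)}\leq C\,[f]_R^{\theta}.
\]
\end{enumerate}
\end{theorem}

The idea is to embed evaluation at $U(h)$ in an analytic family of product functionals.
At one end of the family the functionals have good densities with respect to the prior.
At the other end they are still probability measures on the complex domain, so that nothing is lost in forming an infinite product.
We begin with a single factor.
For $R\geq4$, put
\[
\chi_R(x)\defeq\min\{1,(2-4\abs{x}/R)_+\},\qquad Z_R\defeq\int\chi_R\rho\ud x,\qquad\rho_R\defeq\chi_R\rho/Z_R.
\]
The cutoff $\chi_R$ is even and $1$-Lipschitz, equals $1$ for $\abs{x}\leq R/4$, and vanishes for $\abs{x}\geq R/2$.

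\begin{lemma}\label{lem:1d}
Let $T\geq1$.
There are $\omega_0\in(0,1)$, $R_0\geq4T/\omega_0$ and $C>0$ such that the following holds for all $R\geq R_0$ and $h\in[-T,T]$.
There are linear functionals $\nu_\omega$, for $\omega\in\mathbb{C}$ with $\abs{\omega}<\omega_0R$, on the functions $F$ holomorphic near $\{\abs{z}\leq R\}$, with these properties.
\begin{enumerate}[label=(\roman*)]
\item $\nu_1[F]=F(h)$.
\item $\nu_\omega$ is integration against a complex density on $\{\abs{z}=R\}$ that is jointly continuous and holomorphic in $\omega$.
It is also integration against a probability measure on that circle.
\item If $\abs{\omega}\leq\omega_0$, then $\nu_\omega[F]=\int F(1+g)\rho_R\ud x$ for a function $g\colon\R\to\mathbb{C}$ with $\int g\rho_R\ud x=0$ and $\BL{g}\leq C(\abs{h}+\abs{\omega}^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi(x)\defeq(1-x^2)_+$, and let $(P_j)_{j\geq0}$ be the orthonormal (Jacobi) polynomials for this weight.
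Their three-term recurrence gives $A=A(T)\geq1$ with $\abs{P_j}+\abs{P_j'}\leq A^{j+1}$ on $[-T,T]$.
Let $\kappa(x)\defeq x\varpi(x)/\int t^2\varpi(t)\ud t$, so that $\int\kappa\ud x=0$ and $\int x\kappa\ud x=1$.
With $j\vee2\defeq\max\{j,2\}$, consider the formal density
\begin{equation}\label{eq:density}
(1-\omega^2)\bigl(\rho_R(x)+h\kappa(x)\bigr)+\varpi(x)\sum_{j\geq0}\omega^{j\vee2}P_j(h)P_j(x).
\end{equation}
The series may diverge, but by orthogonality its moments are polynomials in $\omega$:
\[
\mathsf m_l(\omega)\defeq(1-\omega^2)\int x^l(\rho_R+h\kappa)\ud x+\sum_{j=0}^{l}\omega^{j\vee2}P_j(h)\int x^lP_j\varpi\ud x.
\]
Since $\sum_{j\leq l}P_j(h)\int x^lP_j\varpi\ud x=h^l$, we have $\mathsf m_0=1$, $\mathsf m_1=h$, and $\mathsf m_l(1)=h^l$ for all $l$.
For $l\geq2$ we have $\int\abs{x}^l(\rho_R+\abs{h\kappa})\ud x\leq C(R/2)^{l-2}$ and $\abs{\int x^lP_j\varpi\ud x}\leq C$.
Therefore
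\[
\sum_{l\geq1}\frac{\abs{\mathsf m_l(\omega)}}{R^l}
\leq\frac TR+C\,\frac{1+\abs{\omega}^2}{R^2}+C\sum_{j\geq0}A^j\Bigl(\frac{\abs{\omega}}{R}\Bigr)^{j\vee2}.
\]
Choose first $\omega_0\leq1/(2A^2)$ small and then $R_0$ large, so that the right-hand side is at most $\frac12$ whenever $R\geq R_0$ and $\abs{\omega}\leq\omega_0R$.
The series on the left then converges uniformly in such $\omega$.

For $F(z)=\sum_lF_lz^l$, define $\nu_\omega[F]\defeq\sum_lF_l\mathsf m_l(\omega)$.
This gives (i).
Put $K_\omega(t)\defeq\sum_{l\geq1}\mathsf m_l(\omega)R^{-l}e^{-\ri lt}$.
Then
\[
\nu_\omega[F]=\frac1{2\pi}\int_0^{2\pi}F(Re^{\ri t})\bigl(1+K_\omega(t)\bigr)\ud t
=\frac1{2\pi}\int_0^{2\pi}F(Re^{\ri t})\bigl(1+2\Real K_\omega(t)\bigr)\ud t,
\]
because $F(Re^{\ri t})\overline{K_\omega(t)}$ contains only positive frequencies.
Since $\abs{K_\omega}\leq\frac12$, the last kernel is a probability density.
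This proves (ii).

If $\abs{\omega}\leq\omega_0$, then the series in \eqref{eq:density} converges in $C^1([-1,1])$, with norm at most $C\abs{\omega}^2$.
So \eqref{eq:density} is a function supported in $[-R/2,R/2]$ with moments $\mathsf m_l(\omega)$, and it represents $\nu_\omega$.
It equals $(1+g)\rho_R$ with
\[
g\defeq-\omega^2+\frac{Z_R}{\rho}\Bigl((1-\omega^2)h\kappa+\varpi\sum_{j\geq0}\omega^{j\vee2}P_j(h)P_j\Bigr).
\]
The bracket is Lipschitz and supported in $[-1,1]$, where $1/\rho$ is Lipschitz.
This gives the bound in (iii), and $\int g\rho_R\ud x=\mathsf m_0-1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interp}]
It suffices to bound $f(U(h))$.
Indeed, that bound, with $T+1$ in place of $T$, controls $G(s)\defeq f(U(h+sd))$ on $[-1,1]$.
The derivatives of $G$ of each order are uniformly bounded there, and the Landau--Kolmogorov inequality $\norm{G'}_\infty\leq C_L\norm{G}_\infty^{1-1/L}\norm{G}_{C^L}^{1/L}$ controls $G'(0)$ with an arbitrarily small loss in the exponent.
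In part (b) we may enlarge $T$ so that $\norm{h}_{\ell^2}\leq T$ as well.

\emph{Step 1: parameters.}
Put $\tau_*\defeq\frac14$ in part (a) and $\tau_*\defeq\frac{1+b}2$ in part (b).
In both parts the critical exponent is $b/(b+\tau_*)$.
Choose $0<a_0<a<b$ and $\tau>\tau_*$ with
\[
\theta_0\defeq\frac{a_0}{a_0+\tau}>\theta,
\]
and then $\eta\in(0,\frac12)$ with $(1-(b+5)\eta)\theta_0\geq\theta$.
Let $R_k\defeq k^a$, and write $\chi_k,Z_k,\rho_k$ for $\chi_{R_k},Z_{R_k},\rho_{R_k}$.
Fix $N\geq1$ so large that the supremum in \eqref{eq:tail} is less than $w$ for $n=N$, and that
\[
R_k\geq R_0,\qquad k^{a_0}<\omega_0R_k,\qquad k^{-\tau}\leq\omega_0\qquad\text{for all }k>N.
\]
In part (b) we also require $C(T\sigma_k+k^{-2\tau})\leq\frac12$ for $k>N$, with $C$ from Lemma~\ref{lem:1d}.
The numbers $P(\abs{v_k}>R_k/4)$ decay faster than any power of $k$, so $\prod_{k>N}Z_k>0$.
Choose $R$ such that $\norm{U(v)}\leq R-1$ whenever $\abs{v_k}\leq T+1$ for $k\leq N$ and $\abs{v_k}\leq R_k$ for $k>N$.

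Let $\varepsilon>0$ be any upper bound for $\int_{B_R(0)}\abs f\ud\mu_0$ in part (a), or for $[f]_R$ in part (b).
Since $\abs{f(U(h))}\leq M(R)$, we may assume that $\varepsilon\leq1$.

\emph{Step 2: the first $N$ coordinates.}
Fix an integer $L\geq N/\eta$ and a smooth function $\Theta_0$, supported in the unit ball of $\R^N$, with integral $1$ and vanishing moments of orders $1,\dots,L-1$.
Put $\delta\defeq\varepsilon^{\eta/N}$ and $\Theta(x)\defeq\delta^{-N}\Theta_0((x-h_{\leq N})/\delta)$.
By Taylor's theorem and Cauchy's estimates,
\begin{equation}\label{eq:head}
\Bigl|f(U(h))-\int\Theta(x)f(U(x,h_{>N}))\ud x\Bigr|\leq C\delta^L\leq C\varepsilon.
\end{equation}

\emph{Step 3: an analytic family.}
Let $K>N$; no constant below depends on $K$.
For $z$ in the strip $-\tau\leq\Real z\leq a_0$, define $F_K(z)$ by applying the following operations to $f\circ U$:
\begin{itemize}
\item in each coordinate $N<k\leq K$, the functional of Lemma~\ref{lem:1d} with parameters $R_k$, $h_k$ and $\omega=k^z$;
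\item in each coordinate $k>K$, integration against $\rho_k$;
\item in the first $N$ coordinates, integration against $\Theta$.
\end{itemize}
By the choice of $N$ and $R$, all the points at which $f$ is evaluated lie in the tube and have real part in $B_R(0)$.
By Lemma~\ref{lem:1d}(ii), $F_K$ is holomorphic near the strip, and
\begin{equation}\label{eq:strip}
\abs{F_K(z)}\leq\norm{\Theta_0}_{L^1}M(R)\qquad\text{on the whole strip.}
\end{equation}
By Lemma~\ref{lem:1d}(i) and \eqref{eq:tail}, $F_K(0)$ tends to the integral in \eqref{eq:head} as $K\to\infty$.
We shall prove that
\begin{equation}\label{eq:left}
\abs{F_K(z)}\leq C\varepsilon^{1-(b+5)\eta}\qquad\text{for }\Real z=-\tau.
\end{equation}
The three-lines theorem then turns \eqref{eq:strip} and \eqref{eq:left} into $\abs{F_K(0)}\leq C\varepsilon^{(1-(b+5)\eta)\theta_0}\leq C\varepsilon^\theta$, and the theorem follows from \eqref{eq:head}.

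Let $\Real z=-\tau$.
By Lemma~\ref{lem:1d}(iii),
\[
F_K(z)=\int H\chi W\,(f\circ U)\ud P,
\]
where
\[
H(v)\defeq\frac{\Theta(v_{\leq N})}{\prod_{k\leq N}\rho(v_k)\prod_{k>N}Z_k},\qquad
\chi(v)\defeq\prod_{k>N}\chi_k(v_k),\qquad
W(v)\defeq\prod_{N<k\leq K}(1+g_k(v_k)),
\]
and where $\int g_k\rho_k\ud x=0$ and $\BL{g_k}\leq C(\abs{h_k}+k^{-2\tau})$.
We have $\abs H\leq C\varepsilon^{-\eta}$, and $H\chi$ vanishes unless $\norm{U(v)}\leq R-1$.
For $q\geq2$ and $g$ in a bounded subset of $\mathbb{C}$, $\abs{1+g}^q\leq1+q\Real g+C_q\abs g^2$.
Since $\norm{h}_{\ell^2}\leq T$ and $4\tau>1$, it follows that
\begin{equation}\label{eq:Lq}
\int\chi\abs W^q\ud P\leq\prod_{N<k\leq K}\bigl(1+C_q(h_k^2+k^{-4\tau})\bigr)\leq C_q'.
\end{equation}

\emph{Step 4: proof of \eqref{eq:left} in part (a).}
Apply H\"older's inequality with $q=1/\eta$, using \eqref{eq:Lq} and $\abs f\leq M(R)$ on $B_R(0)$.
This gives $\abs{F_K(z)}\leq C\varepsilon^{-\eta}\varepsilon^{1-\eta}$.

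\emph{Step 5: proof of \eqref{eq:left} in part (b).}
Now $v_k=\langle u-m,e_k\rangle/\sigma_k$, and we regard $H$, $\chi$ and $W$ as functions of $u\in X$.
We replace $H\chi W$ by a bounded Lipschitz function.
Put $\Lambda\defeq\varepsilon^{-\eta}$.
Since $\abs{g_k}\leq\frac12$, we can write $W=e^V$ with $V\defeq\sum_{N<k\leq K}\log(1+g_k(v_k))$.
By the Cauchy--Schwarz inequality,
\[
\Lip(V)^2\leq C\sum_{k>N}\frac{h_k^2+k^{-4\tau}}{\sigma_k^2}\leq C,
\]
because $4\tau>2+2b$.
Let $\widetilde W$ be obtained from $e^V$ by replacing $\Real V$ with $\min\{\Real V,\log\Lambda\}$.
Then $\BL{\widetilde W}\leq C\Lambda$.
Let $\widetilde\chi\defeq\prod_{N<k\leq\Lambda}\chi_k(v_k)$, so that $\BL{\widetilde\chi}\leq1+\sum_{k\leq\Lambda}\sigma_k^{-1}\leq C\Lambda^{b+2}$.
Also, $\BL H\leq C\delta^{-N-1}\leq C\Lambda^2$.
Hence
\[
\varphi(u)\defeq\min\{1,(R-\norm u)_+\}\,H\widetilde\chi\widetilde W
\]
vanishes outside $B_R(0)$ and satisfies $\BL\varphi\leq C\Lambda^{b+5}$.
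Therefore $\abs{\int\varphi f\ud\mu_0}\leq C\varepsilon^{1-(b+5)\eta}$.

The first factor of $\varphi$ equals $1$ wherever $H\chi\neq0$, and $\abs{W-\widetilde W}\leq\Lambda^{1-q}\abs W^q$.
So
\[
\int\abs{H\chi W-\varphi}\ud\mu_0
\leq C\Lambda\Bigl(\Lambda^{1-q}\int\chi\abs W^q\ud P+\Lambda\sum_{k>\Lambda}P(\abs{v_k}>R_k/4)\Bigr).
\]
By \eqref{eq:Lq} with $q=2+1/\eta$ and the rapid decay of the last sum, this is at most $C\varepsilon$.
The integrand vanishes outside $B_R(0)$, and $\abs f\leq M(R)$ inside, so \eqref{eq:left} follows.
\end{proof}

\section{Consequences for maximum a posteriori estimation in Bayesian inverse problems}\label{sec:MAP}

\subsection{Posteriors that are close in total variation}

\begin{theorem}[H\"older stability for Gaussian and Besov priors]\label{thm:TV}
Let $\mu_0'=\mu_0$ satisfy Assumption~\ref{ass:prior}, let $\Phi,\Phi'\in\cA$, and let $0<\theta<\frac{4b}{4b+1}$.
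Put $\Delta\defeq\Phi'-\Phi+\log(Z'/Z)$, so that $I'=I+\Delta$ up to an additive constant.
\begin{enumerate}[label=(\alph*)]
\item For every $R>0$ there is $C>0$ such that, for all $u_1,u_2\in\{J\leq R\}$,
\[
\abs{\Delta(u_1)}\leq C\,\dTV(\mu,\mu')^\theta,\qquad
\abs{\Delta(u_1)-\Delta(u_2)}\leq C\,\dTV(\mu,\mu')^\theta\,\abs{u_1-u_2}_E.
\]
\item If $I$ has growth of order $\lambda$, then every MAP estimator $\hat u'$ of $\mu'$ satisfies
\[
\dist_E(\hat u',\argmin I)\leq C\,\dTV(\mu,\mu')^{\theta/(\lambda-1)}.
\]
In particular, if $\hat u$ is non-degenerate, then $\norm{\hat u'-\hat u}\leq C\,\dTV(\mu,\mu')^\theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\varepsilon\defeq\dTV(\mu,\mu')$.
The constants $Z$ and $Z'$ lie between $\int e^{-M(\norm u)}\mu_0(\rd u)>0$ and $1$.
So both $\Delta$ and $f\defeq e^{-\Phi}/Z-e^{-\Phi'}/Z'$ belong to a fixed class $\cH$, and $\int\abs f\ud\mu_0=2\varepsilon$.
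On bounded subsets of $X$ the two terms of $f$ are bounded below, so $\abs\Delta\leq C\abs f$ there.

Since $p\leq2$, the set $\{J\leq R\}$ is contained in $\{U(h)\mid\norm h_{\ell^2}\leq T\}$ for some $T\geq1$.
Take $\theta<\theta_1<\frac{4b}{4b+1}$.
Theorem~\ref{thm:interp}(a) gives $\abs{\Delta(U(h))}\leq C\varepsilon^{\theta_1}$ for $\norm h_{\ell^2}\leq T+1$.
As at the start of the proof of that theorem, the Landau--Kolmogorov inequality gives $\abs{\partial_d(\Delta\circ U)(h)}\leq C\varepsilon^\theta$ for $\norm h_{\ell^2}\leq T$ and $\norm d_{\ell^2}\leq1$.
This proves (a).

By \eqref{eq:apriori}, all minimisers of $I$ and $I'$ lie in one sublevel set of $J$.
For every $\hat u\in\argmin I$, the inequality $I'(\hat u')\leq I'(\hat u)$ gives
\[
c\,\dist_E(\hat u',\argmin I)^\lambda\leq I(\hat u')-I(\hat u)\leq\Delta(\hat u)-\Delta(\hat u')\leq C\varepsilon^\theta\abs{\hat u'-\hat u}_E.
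\]
Taking the infimum over $\hat u$ proves (b).
\end{proof}

Together with Lemma~\ref{lem:Loj}, this gives a rate that needs no information about the minimisers.

\begin{corollary}\label{cor:always}
Let $\mu_0'=\mu_0$ satisfy Assumption~\ref{ass:prior} with $p=2$, and let $\Phi\in\cA$.
There are $C,\vartheta>0$ such that $\dist_E(\hat u',\argmin I)\leq C\,\dTV(\mu,\mu')^{\vartheta}$ for all $\Phi'\in\cA$ and all MAP estimators $\hat u'$ of $\mu'$.
\end{corollary}

\begin{remark}[Surrogate potentials]
Non-negative potentials satisfy $\dTV(\mu,\mu')\leq Z^{-1}\norm{\Phi-\Phi'}_{L^1(\mu_0)}$.
So a surrogate in $\cA$ with mean error $\varepsilon$ over the prior locates a non-degenerate MAP estimator to within $C\varepsilon^\theta$, for every $\theta<\frac{4b}{4b+1}$.
\end{remark}

\subsection{Posteriors that are weakly close}

Truncating a Gaussian prior, or changing its smoothness or amplitude, produces a posterior that is singular with respect to the original one.
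Only weak metrics are informative in this situation.
There is no common reference measure with which to compare densities, so we use the symmetry of the second prior instead.

\begin{theorem}[H\"older stability under perturbation of the prior]\label{thm:weak}
Let $\mu_0=\Normal(m,\Cov)$ satisfy Assumption~\ref{ass:prior} with $p=2$, let $\Phi\in\cA$, and suppose that $\mu$ has a non-degenerate MAP estimator $\hat u$.
Let $S>0$, and let $0<\theta<\frac{2b}{3b+1}$ in the Hilbert case and $0<\theta<\frac{2b}{4b+1}$ otherwise.
There is $C>0$ such that, for all $\mu_0'\in\cG_S$, all $\Phi'\in\cA$ and all MAP estimators $\hat u'$ of $\mu'$,
\[
\norm{\hat u'-\hat u}\leq C\,\dBL(\mu,\mu')^\theta.
\]
\end{theorem}

\begin{proof}
Write $\varepsilon\defeq\dBL(\mu,\mu')$ and $\mu_0'=\Normal(m',\Cov')$.
By \eqref{eq:apriori}, $\hat u'$ is bounded, so we may assume that $\varepsilon$ is small.
By Theorem~\ref{thm:Lip}, $\norm{\hat u'-\hat u}\to0$ as $\varepsilon\to0$, uniformly over the second BIP.

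\emph{Step 1: approximate symmetry.}
Put $\ell\defeq D\Phi'(\hat u')\in X^*$, so that $\norm\ell\leq C$.
The Euler--Lagrange equation for $I'$ reads $\hat u'=m'-\Cov'\ell$.
By the Cameron--Martin formula,
\[
e^{\Phi'-\ell}\mu'\ \propto\ e^{-\ell}\mu_0'\ \propto\ \Normal(\hat u',\Cov'),
\]
and this measure is invariant under $u\mapsto2\hat u'-u$.
On the other hand, $e^{\Phi'-\ell}\mu=G\mu_0$, where $G\defeq Z^{-1}e^{\Phi'-\ell-\Phi}$.
The function $G$ belongs to a fixed class $\cH$ and is uniformly bounded below on bounded subsets of $X$.
Since $e^{\Phi'-\ell}$ is uniformly bounded and Lipschitz on bounded sets, it follows that
\begin{equation}\label{eq:sym}
\Bigl|\int\bigl(\varphi(u)-\varphi(2\hat u'-u)\bigr)G(u)\,\mu_0(\rd u)\Bigr|\leq C_R\,\varepsilon\,\BL\varphi
\end{equation}
for every $R>0$ and every $\varphi$ that vanishes outside $B_R(0)$.

\emph{Step 2: moving the centre into $m+E$.}
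For every bounded Lipschitz $F\colon X\to\R$ there is $\zeta_F\in X^*$ with
\begin{equation}\label{eq:ibp}
\int(u-m)F(u)\,\mu_0(\rd u)=\Cov\zeta_F,\qquad\norm{\zeta_F}\leq\Lip(F).
\end{equation}
Indeed, by the Cameron--Martin formula, $e\mapsto\frac{\rd}{\rd s}\big|_{s=0}\int F(u+se)\,\mu_0(\rd u)$ is a linear functional on $E$.
It is bounded by $\Lip(F)\norm e$, so it extends to some $\zeta_F\in X^*$.
Its value at $e=\Cov x^*$, for $x^*\in X^*$, is $\int x^*(u-m)F(u)\,\mu_0(\rd u)$, which proves \eqref{eq:ibp}.

Let $\chi(u)\defeq(1-\norm{u-\hat u'})_+$, and let $\bar u$ be the barycentre of the measure $\chi G\mu_0$.
This measure has mass at least $c$, since $\chi\geq\frac12$ on $B_{1/4}(\hat u)$ for small $\varepsilon$.
Apply \eqref{eq:ibp} to $F=\chi G$, and apply \eqref{eq:sym} to $\varphi(u)=x^*(u-\hat u')\chi(u)$ for all $\norm{x^*}\leq1$.
This gives $\zeta\in X^*$ with
\[
\bar u=m+\Cov\zeta,\qquad\norm\zeta\leq C,\qquad\norm{\bar u-\hat u'}\leq C\varepsilon.
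\]
By the last bound, \eqref{eq:sym} also holds with $\bar u$ in place of $\hat u'$.

\emph{Step 3: an approximate Euler--Lagrange equation.}
Under $\mu_0$, the variable $x=u-\bar u$ has density $\exp(-\zeta(x)-\frac12\zeta(\Cov\zeta))$ with respect to $\gamma\defeq\Normal(0,\Cov)$.
Define
\[
f(x)\defeq G(\bar u+x)e^{-\zeta(x)}-G(\bar u-x)e^{\zeta(x)}.
\]
This function belongs to a fixed class $\cH$.
The estimate \eqref{eq:sym}, centred at $\bar u$, says that $[f]_R\leq C_R\varepsilon$ for every $R$, where the prior is now $\gamma$.

For $\norm{x^*}\leq1$, the vector $\Cov x^*$ has coefficients $d_k=x^*(\psi_k)$.
These are bounded in $\ell^2$, and in the Hilbert case $\norm{(d_k/\sigma_k)}_{\ell^2}\leq1$.
In the Hilbert case, Theorem~\ref{thm:interp}(b) at $h=0$ therefore gives
\begin{equation}\label{eq:gradf}
\norm{\Cov Df(0)}=\sup_{\norm{x^*}\leq1}\abs{Df(0)\,\Cov x^*}\leq C\varepsilon^\theta.
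\end{equation}
In the general case, testing against $f(x)\min\{1,(R+1-\norm x)_+\}$ gives $\int_{B_R(0)}f^2\ud\gamma\leq C_R\varepsilon$.
Hence $\int_{B_R(0)}\abs f\ud\gamma\leq C_R\varepsilon^{1/2}$, and \eqref{eq:gradf} follows from Theorem~\ref{thm:interp}(a) with exponent $2\theta$.

Now $Df(0)=2G(\bar u)\bigl(D\Phi'(\bar u)-\ell-D\Phi(\bar u)-\zeta\bigr)$, where $G(\bar u)\geq c$ and $\norm{D\Phi'(\bar u)-\ell}\leq C\varepsilon$.
Since $\Cov\zeta=\bar u-m$, we conclude that
\[
\norm{\Xi(\bar u)}\leq C\varepsilon^\theta,\qquad\text{where }\Xi(u)\defeq u-m+\Cov D\Phi(u).
\]

\emph{Step 4: conclusion.}
We have $\Xi(\hat u)=0$, and $D\Xi(\hat u)=\mathrm{Id}+\Cov D^2\Phi(\hat u)$ is a compact perturbation of the identity.
An element $x$ of its kernel lies in $E$ and satisfies $\abs x_E^2+D^2\Phi(\hat u)(x,x)=0$, so $x=0$ by growth of order $2$.
Hence $D\Xi(\hat u)$ is invertible, and $\norm{u-\hat u}\leq C\norm{\Xi(u)}$ in a neighbourhood of $\hat u$.
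For small $\varepsilon$ this neighbourhood contains $\bar u$, and so $\norm{\hat u'-\hat u}\leq C\varepsilon+C\varepsilon^\theta$.
\end{proof}

\subsection{Sharpness}

The losses above are not caused by an exceptional choice of the fixed BIP.
The hypotheses of the next theorem hold, for example, for every linear problem with finitely many observations and Gaussian noise.

\begin{theorem}[Optimality of the rates]\label{thm:sharp}
In the Hilbert case, let $\Phi\in\cA$ be such that $e^{-\Phi}$ is Lipschitz on $X$ and $\hat u$ is non-degenerate.
Keep the prior fixed.
After enlarging $M$, the following hold for all large $n$ and small $r$, and for every MAP estimator $\hat u'$ of $\mu'$.
\begin{enumerate}[label=(\alph*)]
\item There is $\Phi'\in\cA$ with
\[
\dTV(\mu,\mu')\leq Cn^{-\frac12-2b},\qquad\dBL(\mu,\mu')\leq Cn^{-1-3b},\qquad\norm{\hat u'-\hat u}\geq c\,n^{-2b}.
\]
Hence Theorem~\ref{thm:TV} fails for $\theta>\frac{4b}{4b+1}$, and Theorem~\ref{thm:weak} fails for $\theta>\frac{2b}{3b+1}$.
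\item There is $\Phi'\in\cL$ with $\dTV(\mu,\mu')<r\beta(r)$ and $\norm{\hat u'-\hat u}\geq c\,r^{1/2}$.
\item For every $j\geq2$ there is $\Phi'\geq0$ such that $\Phi'-\Phi$ and its first $j$ derivatives are bounded independently of $r$, while $\dTV(\mu,\mu')\leq\beta(r)$ and $\norm{\hat u'-\hat u}\geq c\,r^{j-1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each part we take $\Phi'=\Phi+1+g$ with $\abs g\leq1$.
Since $\mu\leq Z^{-1}\mu_0$,
\begin{equation}\label{eq:TVg}
\dTV(\mu,\mu')\leq C\int\abs g\ud\mu_0.
\end{equation}
In parts (a) and (c), $\nabla\Phi'$ is uniformly Lipschitz on bounded sets.
Subtracting the equations $\hat u=m-\Cov\nabla\Phi(\hat u)$ and $\hat u'=m-\Cov\nabla\Phi'(\hat u')$ then gives
\begin{equation}\label{eq:shift}
\norm{\Cov\nabla g(\hat u)}\leq C\norm{\hat u'-\hat u}.
\end{equation}

(a) Write $x_k\defeq\langle u-m,e_k\rangle$, and let
\[
q_n(u)\defeq\sum_{k>n}(x_k^2-\sigma_k^2),\qquad g(u)\defeq\sin\bigl(\langle u-\hat u,e_1\rangle\bigr)\sin\bigl(q_n(u)\bigr).
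\]
These functions are entire and are bounded, uniformly in $n$, on bounded subsets of the complexification.
Since $\hat u\in m+E$, we have $q_n(\hat u)=O(n^{-1-2b})-\sum_{k>n}\sigma_k^2$, which is of exact order $n^{-2b}$.
As $\nabla g(\hat u)=\sin(q_n(\hat u))\,e_1$, the lower bound follows from \eqref{eq:shift}.
Next,
\[
\int q_n^2\ud\mu_0=2\sum_{k>n}\sigma_k^4\leq Cn^{-1-4b},
\]
so \eqref{eq:TVg} gives the bound on $\dTV$.

For $\dBL$ it suffices to bound $\int\varphi(e^{-g}-1)\ud\mu$ for $\BL\varphi\leq1$, since the case $\varphi=1$ accounts for the normalisation.
We have $e^{-g}-1=-\sin(\langle u-\hat u,e_1\rangle)q_n+O(q_n^2)$, and the remainder contributes $O(n^{-1-4b})$.
The function $F\defeq\varphi\,e^{-\Phi}\sin(\langle u-\hat u,e_1\rangle)$ satisfies $\BL F\leq C$.
Gaussian integration by parts in each coordinate gives
\[
\Bigl|\int Fq_n\ud\mu_0\Bigr|=\Bigl|\int\sum_{k>n}\sigma_k^2x_k\,\partial_kF\ud\mu_0\Bigr|
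\leq\Lip(F)\Bigl(\sum_{k>n}\sigma_k^6\Bigr)^{1/2}\leq Cn^{-1-3b}.
\]

(b) Let $u_r\defeq\hat u+t\sqrt r\,e_1$ and $g(u)\defeq-s\,(r-\norm{u-u_r})_+$, with $s,t\in(0,1)$.
By \eqref{eq:TVg} and Anderson's inequality, $\dTV(\mu,\mu')\leq Csr\beta(r)$; fix $s$ with $Cs<1$.
Along the line $\hat u+\R e_1$ the functional $I$ is smooth and minimal at $\hat u$, so $\bar I(u_r)\leq Ct^2r$; fix $t$ with $Ct^2<s$.
Then $I'(u_r)<1+\min I$, whereas $I'\geq1+\min I$ outside $B_r(u_r)$.
Hence $\hat u'\in B_r(u_r)$ and $\norm{\hat u'-\hat u}\geq t\sqrt r-r$.

(c) Let $\chi_0\colon\R\to[0,1]$ be smooth, with $\chi_0(0)=1$ and $\chi_0=0$ on $[1,\infty)$.
Put $g(u)\defeq r^{j-1}\langle u-\hat u,e_1\rangle\,\chi_0(\norm{u-\hat u}^2/r^2)$.
The first $j$ derivatives of $g$ are uniformly bounded, $\abs g\leq r^j$, $g$ vanishes outside $B_r(\hat u)$, and $\nabla g(\hat u)=r^{j-1}e_1$.
Apply \eqref{eq:TVg}, Anderson's inequality and \eqref{eq:shift}.
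\end{proof}

\begin{remark}
In the Hilbert case, $-\log\beta(r)$ is of exact order $r^{-1/b}$ \citep[see][]{LiShao2001}.
Theorems~\ref{thm:Lip} and~\ref{thm:sharp}(b) thus give the first row of the table in the introduction.
Part (c) shows that no finite degree of smoothness yields an algebraic rate.
\end{remark}

\section{Closing remarks}\label{sec:closing}

For uniformly regular likelihoods, the variational solution of a BIP is stable whenever the Bayesian solution is.
Passing from one to the other always costs accuracy in the infinite-dimensional setting of Theorem~\ref{thm:sharp}.
The resulting rate is logarithmic for potentials of finite smoothness and algebraic for analytic ones, with an exponent that is determined by the regularity of the prior.

Several questions remain.
We do not know whether the H\"older bounds hold at the critical exponents.
Sharpness has been proved only for Gaussian priors on Hilbert spaces, and the exponent $2b/(4b+1)$ that Theorem~\ref{thm:weak} gives in other Banach spaces may not be optimal.
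Perturbations of the prior have been treated only within the Gaussian class.
In view of \citet{LassasSiltanen2004}, it would be interesting to know for which other families of priors Corollary~\ref{cor:Gamma} holds.
Finally, small-noise limits lie outside our hypotheses, because their potentials are not uniformly bounded.

\appendix
\section{Technical supporting results}\label{sec:technical}

\subsection{Supporting results for Section~\ref{sec:Lip}}

The following bounds are known; see \citet{KuelbsLiLinde1994} and \citet[Proposition~3.1]{Lambley2023}.
We include a proof in order to cover degenerate measures.

\begin{lemma}[Shifted balls]\label{lem:balls}
For every Gaussian measure $\mu_0$ on $X$, every $x\in X$ and every $r>0$,
\[
e^{-J(x)}\beta(r)\leq\mu_0(B_r(x))\leq\exp\Bigl(-\inf_{B_r(x)}J\Bigr)\beta(r).
\]
\end{lemma}

\begin{proof}
Assume that $m=0$.
The lower bound follows from the Cameron--Martin formula, Jensen's inequality and the symmetry of $B_r(0)$.
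If the infimum is $0$, then the upper bound is Anderson's inequality.
Otherwise take $t>0$ with $\frac12t^2<\inf_{B_r(x)}J$.
The convex set $\{\abs e_E\leq t\}$ is disjoint from the open ball $B_r(x)$.
So there is $\ell\in X^*$ with $\ell>t\,\ell(\Cov\ell)^{1/2}$ on $B_r(x)$.
If $\ell(\Cov\ell)=0$, then the ball is a null set.
If not, normalise so that $\ell(\Cov\ell)=1$.
Then $\ell>0$ on $B_r(x-t\Cov\ell)$, and
\[
\mu_0(B_r(x))=\int_{B_r(x-t\Cov\ell)}e^{-t\ell(u)-t^2/2}\,\mu_0(\rd u)\leq e^{-t^2/2}\beta(r)
\]
by Anderson's inequality.
Now let $\frac12t^2$ increase to the infimum.
\end{proof}

\subsection{Supporting results for Section~\ref{sec:MAP}}

We use the inequality of \citet{Lojasiewicz1959} in the following form.
If $F$ is real analytic on an open subset of $\R^N$ and has a non-empty zero set $\mathcal Z$, then on each compact subset $\abs F\geq c\dist(\cdot,\mathcal Z)^\lambda$ for some $c,\lambda>0$.

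\begin{lemma}[Analytic functionals have polynomial growth]\label{lem:Loj}
If Assumption~\ref{ass:prior} holds with $p=2$ and $\Phi\in\cA$, then $I$ has growth of some order $\lambda\geq2$.
\end{lemma}

\begin{proof}
Let $F(v)\defeq\frac12\norm v_{\ell^2}^2+\Phi(U(v))$.
Choose $T\geq1$ with $\frac12T^2\geq\min F+1$, so that $F\geq\min F+1$ for $\norm v_{\ell^2}\geq T$.
It suffices to prove the growth estimate for $\norm v_{\ell^2}\leq T$.

Split $v=(x,y)$ into its first $N$ coordinates and the rest.
By \eqref{eq:tail}, the norm of the map $y\mapsto\sum_{k>N}y_k\psi_k$ from $\ell^2$ to $X$ tends to $0$ as $N\to\infty$.
So for large $N$ and all $\abs x<T+1$, the function $F(x,\cdot)$ has Hessian at least $\frac12$ on $\{\norm y_{\ell^2}\leq T+1\}$, and its gradient at $0$ has norm at most $\frac14$.
Its minimiser $y(x)$ over this ball thus has norm at most $\frac12$.
By the implicit function theorem, $y(x)$ is analytic in $x$.
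Moreover,
\[
F(x,y)\geq\widetilde F(x)+\tfrac14\norm{y-y(x)}_{\ell^2}^2,\qquad\widetilde F(x)\defeq F(x,y(x)).
\]
The minimisers of $F$ are the points $(x,y(x))$ with $x$ in the zero set $\mathcal Z$ of $\widetilde F-\min F$.
By \L{}ojasiewicz's inequality, $\widetilde F(x)-\min F\geq c\dist(x,\mathcal Z)^\lambda$ for $\abs x\leq T$, and we may take $\lambda\geq2$.
Since $y(\cdot)$ is Lipschitz on $\{\abs x\leq T\}$, we also have $\dist(v,\argmin F)\leq C\dist(x,\mathcal Z)+\norm{y-y(x)}_{\ell^2}$.
These three estimates prove the claim.
\end{proof}

\end{document}
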